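\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fn}[1]{\widehat{\mathbf{#1}}}

\begin{document}

\title[An Effective Exchange of Limits]{A Short Proof of Towsner's Effective Exchange of Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Many convergence theorems have no computable rate of convergence, yet have a computable and very uniform rate of metastability \cite{kohlenbach,AGT,tao}. Towsner \cite{towsner} found such a rate for an exchange of two limits. He used it in \cite{towsner:james} to show effectively that the James space lacks local unconditional structure. In qualitative form the exchange reads as follows (fluctuations are defined in Section \ref{sec:sequences}).

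\begin{theorem}\label{thm:qualitative}
Let $(f_n)_n$ and $(g_p)_p$ be real measurable functions. Assume that
\begin{itemize}
\item every product $f_ng_p$ is integrable, and
\item for each $\epsilon>0$ there is a $V$ such that, for every measurable $\sigma$, each row and each column of the matrix $(\int_\sigma f_ng_p\,d\mu)_{n,p}$ has at most $V$ $\epsilon$-fluctuations.
\end{itemize}
Then
\[\lim_n\lim_p\int f_ng_p\,d\mu=\lim_p\lim_n\int f_ng_p\,d\mu.\]
\end{theorem}

When $(f_n)$ and $(g_p)$ converge weakly, the classical argument identifies both sides with the integral of the product of the weak limits, and gives no bounds. Towsner made that argument effective by means of the functional interpretation. His proof needs metastable Vitali--Hahn--Saks theorems for single and double sequences, four successive forms of a regularity lemma, and five nested exchange arguments. A separate analysis then gives a bound of Ackermannian growth in the simplest case. We know of no other effective proof.

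We give a short and elementary one, which never approximates the weak limits. It rests on a finite statement, Theorem \ref{thm:finite}: if the fluctuation bound $V$ holds for one value of $\epsilon$, then any $2^{(10V)^{12}}$ indices include two, $n<p$, with
\[\left|\int f_ng_p\,d\mu-\int f_pg_n\,d\mu\right|<48\epsilon.\]
To prove this we pass to a subsequence and subtract one term from each sequence, which makes the products bounded in $L^1$. We then truncate each sequence at the maximum of a few of its own terms, and apply Hilbert's inequality pointwise. Metastability enters only at the end, through a four-line recursion which chooses the indices. The outcome is Theorem \ref{thm:main}, which is the main theorem of \cite{towsner} with fewer hypotheses and with explicit witnesses:
\begin{quote}
Given $\epsilon>0$, $n$, $p$ and functionals $\fn{k},\fn{r}$, one can find $m\geq n$, $q\geq p$ and functions $\fn{l},\fn{s}$ for which the numbers $k=\fn{k}(m,q,\fn{l},\fn{s})$ and $r=\fn{r}(m,q,\fn{l},\fn{s})$ satisfy $\fn{l}(k,r)\geq k$, $\fn{s}(k,r)\geq r$ and
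\[\left|\int f_mg_{\fn{s}(k,r)}\,d\mu-\int f_{\fn{l}(k,r)}g_q\,d\mu\right|<\epsilon.\]
The witnesses lie in a finite list computed from $\epsilon,n,p,\fn{k},\fn{r}$ and the fluctuation bound alone.
\end{quote}
In Section \ref{sec:bounds} we see that the Ackermannian bound becomes a single exponential.

Several ingredients are borrowed. The finite statement is a form of stability, the notion that grew out of the double limit conditions of Grothendieck \cite{grothendieck} and Krivine and Maurey \cite{KM}. The use of Hilbert's inequality in Lemma \ref{lem:bounded} is the argument given for inner products of unit vectors by Jing \cite{jing}, who credits the idea to Tao. What we add is the reduction to that argument, since our functions satisfy no norm bounds. The final recursion is of the kind used to interpret the infinite pigeonhole principle, a finite product of selection functions \cite{EOP,OP}.

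\section{Measures and Their Products}\label{sec:measures}

The main theorem of \cite{towsner} is stated for finitely additive measures, so we recall that setting. Let $\mu$ be a finitely additive probability measure on a Boolean algebra $\Sigma$ with largest element $\Omega$. Partitions are always finite. For additive $\rho,\lambda:\Sigma\to\mathbb{R}$, absolutely continuous with respect to $\mu$, put
\[(\rho\ast\lambda)(\mathcal{A})=\sum_{\tau\in\mathcal{A},\ \mu(\tau)>0}\frac{\rho(\tau)\lambda(\tau)}{\mu(\tau)},\qquad(\rho\lambda)(\sigma)=\lim_{\mathcal{A}}(\rho\ast\lambda)(\mathcal{A}),\]
where the limit is over the partitions of $\sigma$, directed by refinement. We consider sequences $(\rho_n)_n$ and $(\lambda_p)_p$ for which all these products exist and are finite. Finitely many products can be modelled on a finite measure space.

\begin{lemma}\label{lem:model}
Let $X\subseteq\mathbb{N}$ be finite and let $\eta>0$. There are a partition $\mathcal{A}$ of $\Omega$ and functions $f_n,g_p$ on the finite measure space $(\mathcal{A},\mu)$ such that
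\[\left|(\rho_n\lambda_p)(\sigma)-\int_\sigma f_ng_p\,d\mu\right|\leq\eta\]
for all $n,p\in X$ and every union $\sigma$ of cells of $\mathcal{A}$.
\end{lemma}
\begin{proof}
Take $\mathcal{A}$ so fine that no further refinement changes any of the sums $(\rho_n\ast\lambda_p)(\mathcal{A})$, $n,p\in X$, by more than $\eta$. Let $f_n(\tau)=\rho_n(\tau)/\mu(\tau)$ and $g_p(\tau)=\lambda_p(\tau)/\mu(\tau)$, with value $0$ on null cells. The cells inside $\sigma$ contribute $\int_\sigma f_ng_p\,d\mu$ to the sum. Refine only those cells and pass to the limit.
\end{proof}

If we start instead from functions, and read $(\rho_n\lambda_p)(\sigma)$ as $\int_\sigma f_ng_p\,d\mu$, this lemma is unnecessary and everything below applies as it stands.

\section{Notation}

The letters $f,g,h$ denote real measurable functions on an arbitrary measure space $(\Omega,\mu)$. All $h_n$ and all products $f_ng_p$ are integrable, and we omit $d\mu$. The letters $D,E,K,L,M,V$ denote positive integers, and $S,T,X,Y,Z$ denote finite subsets of $\mathbb{N}$. We write $x^+=\max\{x,0\}$ and
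\[d(n,p)=\int f_ng_p-\int f_pg_n.\]
As in \cite{towsner}, number-theoretic functions and functionals are bold with a hat. In the main theorem, $\flat$ marks the data and $\sharp$ marks the witnesses.

\section{Sequences}\label{sec:sequences}

\subsection{Fluctuations}

\begin{definition}
A sequence $(a_n)$ in a seminormed space has \emph{at most $V$ $\epsilon$-fluctuations} if there are no indices $n_0<m_0\leq n_1<m_1\leq\cdots\leq n_V<m_V$ with $\|a_{m_i}-a_{n_i}\|\geq\epsilon$ for all $i$.
\end{definition}

This property passes to subsequences. It implies that, in any family of disjoint intervals of indices, there are at most $V$ on which the sequence has diameter at least $\epsilon$. It also implies that a finite index set can be cut into at most $V+1$ intervals on which the diameter is less than $\epsilon$: make each interval in turn as long as possible.

In \cite[Definition 4.3]{towsner} the bound $V$ is instead required to satisfy the following: for every $n$ and every monotone $\fn{m}$ with $\fn{m}(x)\geq x$, there is an $x\in[n,\fn{m}^V(n)]$ such that the sequence has diameter less than $\epsilon$ on $[x,\fn{m}(x)]$. This implies our condition. Indeed, given $n_0<m_0\leq\cdots\leq n_V<m_V$ as above, let $\fn{m}(x)=m_i$ for the least $i$ with $x\leq n_i$, and let $\fn{m}(x)=\max\{x,m_V\}$ for $x>n_V$. Then $\fn{m}^V(n_0)\leq n_V$, while for each $x\leq n_V$ the interval $[x,\fn{m}(x)]$ contains some $[n_i,m_i]$.

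We need only one value of $\epsilon$ at a time, so we scale it to $1$.

\begin{definition}
The sequence $(h_n)_{n\in X}$ is \emph{$V$-tame} if $(\int_\sigma h_n)_{n\in X}$ has at most $V$ $1$-fluctuations for every measurable $\sigma$. For a measurable partition $\mathcal{A}$ of $\Omega$, put $\|h\|_{\mathcal{A}}=\max_{\tau\in\mathcal{A}}|\int_\tau h|$.
\end{definition}

\begin{lemma}\label{lem:fluct}
A $V$-tame sequence has
\begin{enumerate}
\item at most $2V$ $2$-fluctuations in $\|\cdot\|_{\mathcal{A}}$, for every partition $\mathcal{A}$, and
\item at most $2V$ $R$-fluctuations in $\|\cdot\|_1$, where $R=24V^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $t=2V+1$. In each part, suppose that $u_1,\ldots,u_t$ are the differences $h_{m_i}-h_{n_i}$ of a counterexample.

(1) Choose $\tau_i\in\mathcal{A}$ with $|\int_{\tau_i}u_i|\geq2$, and let $\sigma$ be a uniformly random union of cells. Adding or removing $\tau_i$ changes $\int_\sigma u_i$ by at least $2$, so $|\int_\sigma u_i|\geq1$ with probability at least $1/2$. Hence some $\sigma$ satisfies this for at least $t/2>V$ values of $i$, contrary to tameness.

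(2) Note that $R\geq2t(t+1)$. We build a partition in $t$ steps, starting from $\{\Omega\}$. Before step $i$ there are at most $i$ cells, so some cell $\tau_i$ has $\int_{\tau_i}|u_i|\geq2(t+1)$. Split it in two according to the sign of $u_i$. The final partition $\mathcal{A}$ has at most $t+1$ cells, and $u_i$ does not change sign on any cell inside $\tau_i$. So $\|u_i\|_{\mathcal{A}}\geq2$ for all $i$, contrary to (1).
\end{proof}

\subsection{Maxima}

It is a familiar fact that the maximum of $k$ members of a uniformly integrable family has integral $o(k)$. The following finite version is all we need in place of the Vitali--Hahn--Saks theorem.

\begin{lemma}\label{lem:max}
If $(h_n)_{n\in S}$ is $V$-tame and $\|h_n\|_1\leq M$ for all $n\in S$, then
\[\int\max_{n\in S}|h_n|\leq4|S|+(2V+1)M.\]
\end{lemma}
\begin{proof}
Take a partition $\mathcal{A}$ into possibly empty cells $\tau_n^+,\tau_n^-$, $n\in S$, such that the maximum equals $\pm h_n$ on $\tau_n^\pm$. By Lemma \ref{lem:fluct}(1), we can cut $S$ into at most $2V+1$ intervals on which the $\|\cdot\|_{\mathcal{A}}$-diameter is less than $2$. If $I$ is one of them and $m\in I$, then
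\[\sum_{n\in I}\sum_\pm\Big|\int_{\tau_n^\pm}h_n\Big|\leq\sum_{n\in I}\sum_\pm\Big(2+\int_{\tau_n^\pm}|h_m|\Big)\leq4|I|+M.\]
Now sum over $I$.
\end{proof}

\subsection{Double Sequences}

\begin{definition}
The family $(f_n,g_n)_{n\in X}$ is \emph{$V$-tame} if, for each $n\in X$, both the row $(f_ng_p)_{p\in X}$ and the column $(f_pg_n)_{p\in X}$ are $V$-tame.
\end{definition}

On a suitable subset, the rows and columns fluctuate only where they cross the diagonal.

\begin{lemma}\label{lem:homogeneous}
Suppose $(f_n,g_n)_{n\in X}$ is $V$-tame and $|X|\geq(2K)^{12V}$. There is a $Y\subseteq X$ of size $K$ such that, whenever $n,p,q\in Y$ and $p,q$ are both above or both below $n$, each of $h=f_n(g_p-g_q)$ and $h=(f_p-f_q)g_n$ satisfies
\begin{equation}\label{eq:homogeneous}
\Big|\int h\Big|<1\quad\text{and}\quad\|h\|_1<R=24V^2.
\end{equation}
\end{lemma}
\begin{proof}
Let $b=2K$. We may assume $X=\{0,\ldots,b^{12V}-1\}$. For $0\leq k<12V$, call $k$ \emph{bad} for $n$ if \eqref{eq:homogeneous} fails for some $p,q$ on the same side of $n$ whose distances from $n$ both lie in $[b^k,b^{k+1})$. Different values of $k$ concern disjoint intervals. So by tameness and Lemma \ref{lem:fluct}(2), the row and the column of $n$ each account for at most $V+2V$ bad values. Thus at most half of the $k$ are bad for any given $n$, and therefore some $k$ is bad for at most half of the $n$.

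Divide $X$ into classes of $b$ numbers whose expansions in base $b$ differ only in the coefficient of $b^k$. Some class contains $K$ numbers for which $k$ is not bad. Their mutual distances lie in $[b^k,b^{k+1})$, so they form the required set $Y$.
\end{proof}

\section{Truncation Lemma}

When the products are bounded in $L^1$, we can nearly dominate many of the $f_n$ by one function $F$, and the corresponding $g_n$ by one function $G$. The point is that the bound on $\int FG$ does not depend on how many.

\begin{lemma}\label{lem:truncation}
Suppose $(f_n,g_n)_{n\in X}$ is $V$-tame and $\|f_ng_p\|_1\leq M$ whenever $n\neq p$. Let $D=(2V+1)M+1$, and suppose $|X|\geq(4L)^{2D}$. Then there are functions $F,G\geq0$ with $\int FG\leq D^2M$ and a set $Y\subseteq X$ of size $L$ such that, for all distinct $n,p\in Y$,
\begin{equation}\label{eq:truncation}
\|(|f_n|-F)^+g_p\|_1\leq5\quad\text{and}\quad\|f_p(|g_n|-G)^+\|_1\leq5.
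\end{equation}
\end{lemma}
\begin{proof}
For disjoint $S,T\subseteq X$, let $F_S=\max_{n\in S}|f_n|$ and $G_T=\max_{n\in T}|g_n|$, an empty maximum being $0$, and let
\[Z(S,T)=\{p\in X\setminus(S\cup T)\mid\|F_Sg_p\|_1\geq5|S|\text{ and }\|f_pG_T\|_1\geq5|T|\}.\]
If this set contains some $p$, then Lemma \ref{lem:max}, applied to the column and the row of $p$, gives $|S|,|T|<D$. Choose $S,T$ with $|S|+|T|$ as large as possible subject to
\[|Z(S,T)|\geq(4L)^{2D-|S|-|T|};\]
the pair $S=T=\emptyset$ qualifies. Put $Z=Z(S,T)$, $F=F_S$ and $G=G_T$. Since $Z$ is nonempty and $S,T$ are disjoint, $\int FG\leq|S||T|M\leq D^2M$.

Let $\Delta=(4L)^{2D-|S|-|T|-1}$, so that $|Z|\geq4L\Delta$. For distinct $n,p\in Z$, draw an arrow from $n$ to $p$ if \eqref{eq:truncation} fails. We have
\[F_{S\cup\{n\}}=F+(|f_n|-F)^+\quad\text{and}\quad G_{T\cup\{n\}}=G+(|g_n|-G)^+,\]
so such an arrow puts $p$ in $Z(S\cup\{n\},T)$ or in $Z(S,T\cup\{n\})$. By maximality each of these sets has fewer than $\Delta$ elements. Hence fewer than $2\Delta$ arrows leave any point.

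By averaging, every nonempty subset of $Z$ has a point which receives fewer than $2\Delta$ arrows from that subset. Starting with $Z$, select such a point, delete it and its remaining neighbors, and repeat. Each round deletes at most $4\Delta$ points, so we select at least $L$ points with no arrows between them.
\end{proof}

\section{Exchanges}

\subsection{Bounded Products}

Hilbert's inequality \cite{HLP} says that for real $x_1,\ldots,x_L$ and $y_1,\ldots,y_L$,
\begin{equation}\label{eq:hilbert}
\sum_{n<p}\frac{x_ny_p-x_py_n}{p-n}\leq\pi\Big(\sum_nx_n^2\Big)^{1/2}\Big(\sum_py_p^2\Big)^{1/2}.
\end{equation}
(With $P=\sum x_ne^{in\theta}$ and $Q=\sum y_pe^{ip\theta}$, the left side is $\frac1{2\pi}\int_0^{2\pi}(\pi-\theta)\operatorname{Im}(\overline{P}Q)\,d\theta$. Apply Cauchy--Schwarz and Parseval.)

\begin{lemma}\label{lem:bounded}
Suppose $(f_n,g_n)_{n\in X}$ is $V$-tame and $\|f_ng_p\|_1\leq M$ whenever $n\neq p$. Let $D=(2V+1)M+1$. If $|X|\geq2^{13D^3M}$, then there are $n<p$ in $X$ with $d(n,p)\leq21$.
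\end{lemma}
\begin{proof}
Let $L=2^{6D^2M}$, so that $(4L)^{2D}\leq|X|$ and $\ln L-1\geq\pi D^2M$. Take $F,G,Y$ from Lemma \ref{lem:truncation}, and relabel $Y$ in order as $\{1,\ldots,L\}$. Let $\tilde f_n$ be $f_n$ truncated to $[-F,F]$, let $\tilde g_p$ be $g_p$ truncated to $[-G,G]$, and define $\tilde d$ from these functions. Since
\[|f_ng_p-\tilde f_n\tilde g_p|\leq(|f_n|-F)^+|g_p|+|f_n|(|g_p|-G)^+,\]
we get $|d(n,p)-\tilde d(n,p)|\leq20$ from \eqref{eq:truncation}. Applying \eqref{eq:hilbert} at each point of $\Omega$ and integrating,
\[\sum_{n<p}\frac{\tilde d(n,p)}{p-n}\leq\pi L\int FG\leq L(\ln L-1)\leq\sum_{k=1}^L\frac{L-k}{k}=\sum_{n<p}\frac1{p-n}.\]
So $\tilde d(n,p)\leq1$ for some $n<p$.
\end{proof}

\subsection{An Exchange of Indices}

We now remove the bound $M$. Let
\[N(V)=2^{(10V)^{12}}.\]

\begin{theorem}\label{thm:finite}
If $(f_n,g_n)_{n\in X}$ is $V$-tame and $|X|\geq N(V)$, then there are $\alpha<\beta$ in $X$ with $|d(\alpha,\beta)|<48$.
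\end{theorem}
\begin{proof}
Let $K=2^{2^{35}V^{11}}$. Since $(2K)^{12V}\leq K^{16V}\leq N(V)$, Lemma \ref{lem:homogeneous} gives a set $Y$ of size $K$. Let $\alpha<\gamma$ be its two least elements and $\beta$ its greatest. Changing the sign of every $f_n$ if necessary, assume $d(\alpha,\beta)\geq0$. For $n$ in $Y'=Y\setminus\{\alpha,\gamma,\beta\}$, put
\[f'_n=\tfrac12(f_n-f_\gamma),\qquad g'_n=g_n-g_\alpha.\]
On any set $\sigma$, a $1$-fluctuation of the new row $n$ is a $1$-fluctuation of one of the old rows $n,\gamma$. Likewise, one of the new column $p$ is one of the old column $p$ or $\alpha$. So the new family is $2V$-tame.

We claim that $\|(f_n-f_\gamma)g_p\|_1\leq4R$ for distinct $n,p\in Y'$. If $n<p$, this is immediate from \eqref{eq:homogeneous}. Otherwise $\alpha<\gamma<p<n<\beta$. Multiplying the pointwise inequality
\[|g_p|\leq|g_\alpha|+|g_\beta|+\min\{|g_p-g_\alpha|,|g_p-g_\beta|\}\]
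by $|f_n-f_\gamma|$, which is at most $|f_n|+|f_\gamma|$, gives
\[|(f_n-f_\gamma)g_p|\leq|(f_n-f_\gamma)g_\alpha|+|(f_n-f_\gamma)g_\beta|+|f_n(g_p-g_\alpha)|+|f_\gamma(g_p-g_\beta)|.\]
Each of the four terms has integral less than $R$ by \eqref{eq:homogeneous}, proving the claim. As $\|(f_n-f_\gamma)g_\alpha\|_1<R$, it follows that $\|f'_ng'_p\|_1\leq5R/2=60V^2$.

Apply Lemma \ref{lem:bounded} to the new family, with $M=60V^2$ and $D=(4V+1)M+1\leq301V^3$. The set $Y'$ is large enough because $13D^3M\leq2^{35}V^{11}-1$. We obtain $n<p$ in $Y'$ with
\[42\geq2\int(f'_ng'_p-f'_pg'_n)=d(n,p)-\int f_\gamma(g_p-g_n)-\int(f_n-f_p)g_\alpha.\]
So $d(n,p)<44$ by \eqref{eq:homogeneous}. Finally, each step in $f_ng_p\to f_ng_\beta\to f_\alpha g_\beta$ and in $f_pg_n\to f_\beta g_n\to f_\beta g_\alpha$ changes the integral by less than $1$. Hence $0\leq d(\alpha,\beta)<48$.
\end{proof}

\subsection{An Exchange of Limits}

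We return to the measures of Section \ref{sec:measures} and make a single assumption:
\begin{itemize}
\item[$(\ast)$] There is a function $\fn{V}\geq1$ such that, for all $E$ and $\sigma$, each row and each column of $((\rho_n\lambda_p)(\sigma))_{n,p}$ has at most $\fn{V}(E)$ $(1/E)$-fluctuations.
\end{itemize}
Remark \ref{rem:hypotheses} compares this with the assumptions of \cite{towsner}.

\begin{cor}\label{cor:finite}
Assume $(\ast)$. Every set $X$ of $N(\fn{V}(50E))$ indices contains $m<l$ with
\[|(\rho_m\lambda_l)(\Omega)-(\rho_l\lambda_m)(\Omega)|<1/E.\]
\end{cor}
\begin{proof}
Apply Lemma \ref{lem:model} with $\eta=1/(2500E)$, and let $\epsilon=1/(50E)+2\eta$. Then $(f_n/\epsilon,g_n)_{n\in X}$ is $\fn{V}(50E)$-tame. Theorem \ref{thm:finite} gives $m<l$ for which the difference is less than $48\epsilon+2\eta<1/E$.
\end{proof}

It remains to choose the indices. Given numbers $n_\flat,p_\flat$ and $\mathbb{N}$-valued functionals $\fn{k}_\flat,\fn{r}_\flat$, define by recursion on $i$
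\begin{align*}
x_0&=\max\{n_\flat,p_\flat\},\qquad\fn{u}_0(y)=y,\\
\fn{l}_{i,y}(k,r)&=\fn{u}_i(\max\{y,k,r\}),\\
\fn{u}_{i+1}(y)&=\fn{l}_{i,y}\big(\fn{k}_\flat(x_i,x_i,\fn{l}_{i,y},\fn{l}_{i,y}),\ \fn{r}_\flat(x_i,x_i,\fn{l}_{i,y},\fn{l}_{i,y})\big),\\
x_{i+1}&=\fn{u}_{i+1}(x_i+1).
\end{align*}
The measures play no part in this definition. We can now prove \cite[Theorem 6.8]{towsner}.

\begin{theorem}\label{thm:main}
Assume $(\ast)$, and let $E_\flat,n_\flat,p_\flat,\fn{k}_\flat,\fn{r}_\flat$ be given. There are $m_\sharp\geq n_\flat$, $q_\sharp\geq p_\flat$ and functions $\fn{l}_\sharp,\fn{s}_\sharp$ for which the numbers
\begin{itemize}
\item $k_\flat=\fn{k}_\flat(m_\sharp,q_\sharp,\fn{l}_\sharp,\fn{s}_\sharp)$ and $r_\flat=\fn{r}_\flat(m_\sharp,q_\sharp,\fn{l}_\sharp,\fn{s}_\sharp)$,
\item $l_\sharp=\fn{l}_\sharp(k_\flat,r_\flat)$ and $s_\sharp=\fn{s}_\sharp(k_\flat,r_\flat)$
\end{itemize}
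satisfy $l_\sharp\geq k_\flat$, $s_\sharp\geq r_\flat$ and
\[|(\rho_{m_\sharp}\lambda_{s_\sharp})(\Omega)-(\rho_{l_\sharp}\lambda_{q_\sharp})(\Omega)|<1/E_\flat.\]
Moreover, for some $i<j<N(\fn{V}(50E_\flat))$ and some $y\leq x_j$, we may take
\[m_\sharp=q_\sharp=x_i,\qquad\fn{l}_\sharp=\fn{s}_\sharp=\fn{l}_{i,y},\qquad l_\sharp=s_\sharp=x_j.\]
\end{theorem}
\begin{proof}
By induction $\fn{u}_i(y)\geq y$ for all $i$ and $y$. Hence $x_0<x_1<\cdots$ and $\fn{l}_{i,y}(k,r)\geq\max\{k,r\}$. Corollary \ref{cor:finite} gives $i<j<N(\fn{V}(50E_\flat))$ with
\[|(\rho_{x_i}\lambda_{x_j})(\Omega)-(\rho_{x_j}\lambda_{x_i})(\Omega)|<1/E_\flat.\]
The ranges of $\fn{u}_0,\fn{u}_1,\ldots$ form a decreasing chain, and $x_j$ lies in the range of $\fn{u}_j$. So $x_j=\fn{u}_{i+1}(y)$ for some $y$, necessarily at most $x_j$. Take $m_\sharp=q_\sharp=x_i$ and $\fn{l}_\sharp=\fn{s}_\sharp=\fn{l}_{i,y}$. The definition of $\fn{u}_{i+1}$ then says exactly that $l_\sharp=s_\sharp=\fn{u}_{i+1}(y)=x_j$.
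\end{proof}

The functionals need not be monotone. If they are, as is the convention in \cite{towsner}, then by induction so are all the $\fn{u}_i$ and $\fn{l}_{i,y}$.

\begin{proof}[Proof of Theorem \ref{thm:qualitative}]
Each row of $(\int f_ng_p)_{n,p}$ converges. The row limits have at most $\fn{V}(E)$ $(2/E)$-fluctuations for every $E$, so they converge too, say to $A$. Likewise the column limits converge, say to $A'$. Given $E$, choose an infinite set of indices so sparse that, for $m<l$ in it, $\int f_mg_l$ is within $1/E$ of $A$ and $\int f_lg_m$ is within $1/E$ of $A'$. Corollary \ref{cor:finite} gives $|A-A'|<3/E$.
\end{proof}

\begin{remark}\label{rem:hypotheses}
We have not used the $L^1$ bounds, moduli of continuity or approximate level sets assumed in \cite{towsner}. The fluctuation hypotheses $(\ast)_1$ and $(\ast)_2$ there are printed with single factors in place of the products. We read them as referring to the products, as the introduction and hypothesis $(\ast)^Q_1$ of that paper do, and as \cite{towsner:james} does in quoting the result.

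Bounds for the factors alone would not suffice. On $\mathbb{N}$ with $\mu(\{n\})=2^{-n-1}$, let $f_n=2^{(n+1)/2}1_{\{n\}}$ and $g_p=f_0+\cdots+f_p$. Both sequences have finite total variation in $L^1$, hence bounded fluctuations. But $\int f_ng_p$ is $1$ for $n\leq p$ and $0$ for $n>p$. Every row and column is eventually constant here, so the example also shows that the qualitative \cite[Theorem 1.1]{towsner} needs a further assumption such as $(\ast)$.
\end{remark}

\section{Quantitative Bounds}\label{sec:bounds}

The last section of \cite{towsner} treats the fluctuation bound $8B^2E^2$. It finds $m<s$ and $q<l$ with error less than $20/E$, bounded by $f_\omega(2^{22}(BE)^4+c)$, where $f_\omega$ is the Ackermannian level of the fast-growing hierarchy. For us this case needs no further analysis.

\begin{theorem}
Suppose $(\ast)$ holds with $\fn{V}(E)=\lceil8B^2E^2\rceil$, where $B\geq1$. For every $E$ there are $m=q<l=s<2^{(450BE)^{24}}$ with
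\[|(\rho_m\lambda_s)(\Omega)-(\rho_l\lambda_q)(\Omega)|<1/E.\]
\end{theorem}
\begin{proof}
Apply Corollary \ref{cor:finite} to an initial segment of $\mathbb{N}$, and note that $10\fn{V}(50E)\leq(450BE)^2$.
\end{proof}

We have not tried to optimize the exponents, but one exponential is necessary in Theorem \ref{thm:finite}. This is shown by a binary tree example like the one in \cite{jing}. Let $\Omega$ be the set of dyadic subintervals of $X=\{0,\ldots,2^V-1\}$ with at least two points, under counting measure. Let $f_n(I)=48$ when $n$ is in the left half of $I$, let $g_p(I)=1$ when $p$ is in the right half, and let both vanish otherwise. Each row and column of products changes at most $V$ times, so the family is $V$-tame. Yet $d(n,p)=48$ for all $n<p$.

Finally, the inverse Ackermannian bound of \cite{towsner:james} improves to a power of the logarithm. Let $J_K$ be the span of the unit vectors $e_0,\ldots,e_{K-1}$ in the James space, whose norm is, up to absolute constants, the $2$-variation of the sequence of coordinates.

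\begin{cor}
Every basis of $J_K$ has unconditional constant at least $c(\log K)^{1/10}$, where $c>0$ is absolute.
\end{cor}
\begin{proof}
As in \cite{towsner:james}, we regard the basis as a measure space. Let $(w_\omega)$ be a basis with unconditional constant $B$ and coordinate functionals $w_\omega^*$, and let $z_p=e_0+\cdots+e_p$. Under counting measure, put $f_n(\omega)=22e_n^*(w_\omega)$ and $g_p(\omega)=w_\omega^*(z_p)$. Then $\int_\sigma f_ng_p=22e_n^*(P_\sigma z_p)$, where the basis projection $P_\sigma$ has norm at most $B$. In particular $\|f_ng_p\|_1=O(B)$, and $d(n,p)=22$ for all $n<p$.

For $n_1<m_1\leq\cdots\leq n_v<m_v$ and any choice of signs, both $\sum_i\pm(z_{m_i}-z_{n_i})$ and $\sum_i\pm(e^*_{m_i}-e^*_{n_i})$ have norm $O(\sqrt v)$. So $v$ $1$-fluctuations in a row or column force $v=O(B\sqrt v)$, and the family is $O(B^2)$-tame. Lemma \ref{lem:bounded}, with $M=O(B)$ and $D=O(B^3)$, gives $\log K=O(B^{10})$.
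\end{proof}

\begin{thebibliography}{99}

\bibitem{AGT}
J.~Avigad, P.~Gerhardy, and H.~Towsner.
\newblock Local stability of ergodic averages.
\newblock {\em Trans. Amer. Math. Soc.}, 362(1):261--288, 2010.

\bibitem{EOP}
M.~Escard\'o, P.~Oliva, and T.~Powell.
\newblock System T and the product of selection functions.
\newblock In {\em Computer Science Logic (CSL'11)}, volume 12 of {\em LIPIcs}, pages 233--247, 2011.

\bibitem{grothendieck}
A.~Grothendieck.
\newblock Crit\`eres de compacit\'e dans les espaces fonctionnels g\'en\'eraux.
\newblock {\em Amer. J. Math.}, 74:168--186, 1952.

\bibitem{HLP}
G.~H. Hardy, J.~E. Littlewood, and G.~P\'olya.
\newblock {\em Inequalities}.
\newblock Cambridge University Press, second edition, 1952.

\bibitem{jing}
Y.~Jing.
\newblock A note on quantitative stability in Hilbert spaces.
\newblock arXiv:2604.26754, 2026.

\bibitem{kohlenbach}
U.~Kohlenbach.
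\newblock {\em Applied proof theory: proof interpretations and their use in mathematics}.
\newblock Springer, Berlin, 2008.

\bibitem{KM}
J.-L. Krivine and B.~Maurey.
\newblock Espaces de Banach stables.
\newblock {\em Israel J. Math.}, 39:273--295, 1981.

\bibitem{OP}
P.~Oliva and T.~Powell.
\newblock A game-theoretic computational interpretation of proofs in classical analysis.
\newblock arXiv:1204.5244, 2012.

\bibitem{tao}
T.~Tao.
\newblock Norm convergence of multiple ergodic averages for commuting transformations.
\newblock {\em Ergodic Theory Dynam. Systems}, 28(2):657--688, 2008.

\bibitem{towsner:james}
H.~Towsner.
\newblock An inverse Ackermannian lower bound on the local unconditionality constant of the James space.
\newblock arXiv:1503.04745, 2015.

\bibitem{towsner}
H.~Towsner.
\newblock Towards an effective theory of absolutely continuous measures.
\newblock arXiv:1503.04743, 2015.

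\end{thebibliography}
\end{document}
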